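\documentclass[12pt]{article}
\usepackage[utf8]{inputenc}
\usepackage{amssymb,amsfonts,amsmath,indentfirst}
\def\rb{\mathrm{rb}}
\def\id{\mathrm{id}}
\def\charr{\mathrm{char}\,}
\def\Span{\mathrm{Span}}
\def\End{\mathrm{End}}
\def\ann{\mathrm{ann}}

\begin{document}

\begin{center}
{\Large
Optimal bound for the Rota---Baxter index}
\end{center}
\begin{center}
Claude\\
Autonomous unpublished manuscript
\end{center}

\begin{abstract}
We find the optimal form of Gubarev's theorem on the spectrum of Rota---Baxter operators.
Let $A$ be a unital algebra of degree~$N$ over a field~$F$, not necessarily associative
or finite-dimensional. Then every Rota---Baxter operator of weight~$\lambda$ on~$A$ is annihilated by
$X^N(X+\lambda)^{N-1}$ or by $X^{N-1}(X+\lambda)^N$, unless $\lambda=0$ and $0<\charr F\leq N$.
In the excluded case, no bound in terms of~$N$ exists.
The bound $2N-1$ is attained on $M_N(F)$ for every field and every weight.
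We also settle Gubarev's conjectures on the Rota---Baxter index.
The conjectures of weight zero, for semisimple algebras and for upper-triangular matrices, are true.
The conjecture of nonzero weight is false, and we find the correct formula over any field.
\end{abstract}

\section{Introduction}

Let $A$ be an algebra over a field~$F$ and let $\lambda\in F$.
A Rota---Baxter operator (RB-operator) of weight~$\lambda$ on~$A$ is a linear map $R\colon A\to A$ such that
\begin{equation}\label{RB}
R(x)R(y) = R( R(x)y + xR(y) + \lambda xy ),\quad x,y\in A.
\end{equation}
These operators go back to G.~Baxter~\cite{Baxter}. For their role in combinatorics
and in the theory of the Yang---Baxter equation, see~\cite{Guo}.
The Rota---Baxter $\lambda$-index $\rb_\lambda(A)$~\cite{Spectrum,Unital} is the least~$n$
such that each RB-operator of weight~$\lambda$ on~$A$ is annihilated by one of the polynomials
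$X^k(X+\lambda)^{n-k}$, $0\leq k\leq n$. It is infinite if there is no such~$n$.

Spectral properties of RB-operators on associative algebras were studied by J.B.~Miller~\cite{Miller}.
V.~Gubarev~\cite{Spectrum} proved that on any finite-dimensional unital algebra the spectrum of an RB-operator
lies in $\{0,-\lambda\}$ and the index is finite. In characteristic zero, he obtained the bound
$\rb_\lambda(A)\leq 2N$ for unital algebras that are algebraic of degree at most~$N$.
Separate arguments with matrices give $\rb_\lambda(M_n(F))=2n-1$ in characteristic zero~\cite{Spectrum,Unital},
and the operators attaining this value were recently classified~\cite{Extremal}.

We show that $2N-1$ is the true general bound, and we determine for which fields it holds.
Define powers by $z^0=1$, $z^{k+1}=z\cdot z^k$. The {\it degree} of a unital algebra~$A$ is the least~$N$
such that $1,z,\ldots,z^N$ are linearly dependent for every field extension $K/F$ and every $z\in A\otimes K$.
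For infinite~$F$, it is enough to take $K=F$. The degree does not exceed $\dim A$, and $M_N(F)$ has degree~$N$.

{\bf Main Theorem}.
Let $F$ be a field, $\lambda\in F$, and $N\geq1$.

a) Suppose that $\lambda\neq0$, or $\charr F=0$, or $\charr F>N$.
Let $R$ be an RB-operator of weight~$\lambda$ on a unital algebra~$A$ of degree~$N$. Then
$$
R^N(R+\lambda\id)^{N-1}=0\quad\mbox{or}\quad R^{N-1}(R+\lambda\id)^N=0,
$$
so $\rb_\lambda(A)\leq 2N-1$. Moreover, $R^{N-1}(R+\lambda\id)^{N-1}$ has rank at most one.

b) For all $F$ and $\lambda$, we have $\rb_\lambda(M_N(F))=2N-1$.

c) If $0<\charr F\leq N$, then $\rb_0$ is unbounded on finite-dimensional commutative associative
unital algebras of degree at most~$N$.

Thus, neither the bound nor the condition on the field in a) can be improved.
Part a) is proved in~\S3 (Theorem~1, $\lambda\neq0$) and in~\S4 (Theorem~2, $\lambda=0$).
The idea is to differentiate the minimal polynomial of an element of maximal degree
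and to commute the resulting operator with~$R$.
Part c) is Example~1 in~\S4, and part b) is Theorem~3 in~\S5.1.

In~\S5.2 and~\S5.3, we settle the conjectures stated in~\cite[\S6.2]{Spectrum}.
Let $t_n(F)$ be the algebra of upper-triangular matrices, and let $\charr F=0$.
Conjecture~1 says that $\rb_0(t_n(F))=n$; for $n=3$, all RB-operators of weight zero were listed in~\cite{U3}.
For $A=\bigoplus_i M_{n_i}(F)$, Conjecture~2a says that $\rb_0(A)=2\max n_i-1$, and Conjecture~2b says that
$\rb_\lambda(A)=\sum n_i+\max n_i-1$ for $\lambda\neq0$.
We prove Conjectures~1 and~2a. Conjecture~2b fails already for $M_2(F)\oplus M_2(F)$.
In the correct formula, $\max n_i-1$ is replaced by the value~$\omega$ of a packing problem defined in~\S5.2.
The results are gathered in the table.

\begin{center}
Table: values of the Rota---Baxter index

\smallskip
\begin{tabular}{c|c|c}
Algebra & $\rb_0$ & $\rb_\lambda$, $\lambda\neq0$ (any field)\\
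\hline
of degree $N$ & $\leq 2N-1$ ($\charr F=0$ or $>N$) & $\leq 2N-1$\\
$M_n(F)$ & $2n-1$ (any field) & $2n-1$\\
$\bigoplus_i M_{n_i}(F)$ & $2\max n_i-1$ ($\charr F=0$ or $>\max n_i$) & $\sum n_i+\omega$\\
$t_n(F)$ & $n$ ($\charr F=0$) & $2n-1$
\end{tabular}
\end{center}

\section{Preliminaries}

Throughout, $R$ is an RB-operator of weight~$\lambda$ on a unital algebra~$A$, and $R'=R+\lambda\id$.
The operator $\phi(R)=-R'$ is an RB-operator of the same weight, and so is the conjugate of~$R$
by an automorphism or an antiautomorphism. If $\lambda\neq0$, then $\lambda^{-1}R$ has weight~1.
Put
$$
u_k=R^k(1),\quad a=u_1,\quad S=\Span\{u_k\mid k\geq0\},\quad \nu=\dim S.
$$

{\bf Lemma 1}~\cite[Lemma~6]{Spectrum}.
The space $S$ is a commutative associative subalgebra, and
$u_iu_j=\sum_{h}\lambda^h\binom{i}{h}\binom{i+j-h}{i}u_{i+j-h}$.

Hence the algebra $S$ and the action of $R$ on it are determined by $\lambda$
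and the ideal $\{f\in F[X]\mid f(R)(1)=0\}$.

Let $L_s(x)=sx$ and $\rho_s(x)=xs$. For a linear operator $T$ on~$A$, put $\partial T=TR-RT$.
The identity~\eqref{RB} may be written in either of the forms
\begin{equation}\label{Comm}
\partial L_{R(s)}=RL_sR',\qquad \partial\rho_{R(s)}=R\rho_sR'.
\end{equation}
The case $s=1$ is well known, see~\cite{Extremal,QiaoPei}.
The next lemma is essentially the main theorem of~\cite{Spectrum}. We give a short proof that works in all characteristics.

{\bf Lemma 2}.
If $\nu<\infty$, then $R^\nu R'^\nu=0$.

{\sc Proof}.
The map $\partial$ commutes with multiplication by polynomials in~$R$ on both sides.
By~\eqref{Comm}, $\partial^kL_{u_k}=R^kR'^k$, and so $\partial^{k+1}L_{u_k}=0$.
Since $L_{u_\nu}$ is a linear combination of $L_{u_0},\ldots,L_{u_{\nu-1}}$,
we get $R^\nu R'^\nu=\partial^\nu L_{u_\nu}=0$. \hfill $\square$

For a fixed $z\in A$, define the operators
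$$
\delta_0=0,\qquad \delta_k=\sum_{i+j=k-1}L_z^i\rho_{z^j}=L_z\delta_{k-1}+\rho_{z^{k-1}},\quad k\geq1.
$$
Then $(z+\varepsilon x)^k\equiv z^k+\varepsilon\delta_k(x)$ modulo $\varepsilon^2$.

{\bf Lemma 3}.
Let $A$ have degree~$N$, let $1,z,\ldots,z^{N-1}$ be linearly independent, and let $f(z)=0$ for
$f=\sum_{k=0}^Nf_kX^k$. Then $\delta_f=\sum_k f_k\delta_k$ maps $A$ into $\Span\{1,z,\ldots,z^{N-1}\}$.

{\sc Proof}.
For $y=z+\varepsilon x\in A\otimes F(\varepsilon)$, we have $1\wedge y\wedge\ldots\wedge y^{N-1}\wedge f(y)=0$.
The coefficient of~$\varepsilon$ is $1\wedge z\wedge\ldots\wedge z^{N-1}\wedge\delta_f(x)$. \hfill $\square$

{\bf Lemma 4}~\cite[Proposition~1]{Spectrum}.
Every RB-operator of weight zero on the direct sum of fields $F^m$ is zero.

{\sc Proof}.
Otherwise its image, being a nonzero subalgebra, contains an idempotent $e=R(y)\neq0$.
By~\eqref{RB}, $e=2R(ey)$, so $\charr F\neq2$. Now~\eqref{RB} for the pair $y,ey$
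gives $e/2=3e/4$, a contradiction. \hfill $\square$

\section{Main Theorem for nonzero weight}

In this section, $\lambda=1$. For a function $f\colon\mathbb{Z}\to F$, define $\Sigma f$ by
$\Sigma f(0)=0$ and $\Sigma f(j+1)-\Sigma f(j)=f(j)$.
By the product rule for differences, $\Sigma$ is an RB-operator of weight~1.
For $k,l\geq0$, it induces an RB-operator on the algebra $F^I$ of functions on $I=\{-l,\ldots,k-1\}$.
Let $e_j$, $j\in I$, be the primitive idempotents of~$F^I$, and put $e_j=0$ for $j\notin I$. Then
\begin{equation}\label{Model}
\Sigma(e_j)=\sum_{i>j}e_i\quad (j\geq0),\qquad \Sigma(e_j)=\sum_{i>j}e_i-1\quad (j<0).
\end{equation}
The operator $\Sigma$ has two Jordan blocks, on $\Span\{e_j\mid j\geq0\}$ and on $\Span\{e_j\mid j<0\}$,
with eigenvalues $0$ and $-1$. The unit is a cyclic vector with minimal polynomial $X^k(X+1)^l$.

{\bf Lemma 5}.
Let $A$ have degree~$N$. Then $\nu\leq N$ and $(S,R)\cong(F^I,\Sigma)$ for some $k,l$ with $k+l=\nu$.

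{\sc Proof}.
If $\nu<\infty$, then by Lemma~2 the minimal polynomial of $R$ on~$S$ has the form $X^k(X+1)^l$,
and Lemma~1 gives the isomorphism. If $\nu=\infty$, then the $u_j$ are linearly independent,
and by Lemma~1 the map $u_j\mapsto\Sigma^j(1)$ is a homomorphism of $S$ onto $F^{\{0,\ldots,N\}}$.
So, if $\nu>N$, then $F^{N+1}$ is a quotient of a subalgebra of~$A$.
This is impossible, since $F^{N+1}$ has degree $N+1$. \hfill $\square$

We identify $S$ with $F^I$. By Lemma~2, $A=A_0\oplus A_1$, where $A_0=\ker R^\nu$ and $A_1=\ker R'^\nu$.
The operator $R'$ is invertible on~$A_0$, and $R$ is invertible on~$A_1$.

{\bf Lemma 6}.
Let either $Q_j=L_{e_j}$ for all $j\in\mathbb{Z}$, or $Q_j=\rho_{e_j}$ for all $j\in\mathbb{Z}$.

a) We have $R'^mQ_jR^m=R^mQ_{j-m}R'^m$ for all $j$ and all $m\geq0$.

b) The spaces $A_0$ and $A_1$ are invariant under $L_s$ and $\rho_s$, $s\in S$.

c) On $A_0$, we have $R^{\nu-1}L_s=R^{\nu-1}\rho_s=s(-l)R^{\nu-1}$ for all $s\in S$.

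{\sc Proof}.
a) By~\eqref{Comm} and~\eqref{Model}, $\partial\big(\sum_{i>j}Q_i\big)=RQ_jR'$ for every $j\in\mathbb{Z}$.
Subtracting two consecutive equalities, we get $Q_jR-RQ_j=RQ_{j-1}R'-RQ_jR'$,
that is, $R'Q_jR=RQ_{j-1}R'$. Now use induction on~$m$.

b) By a), $R^\nu Q_jR'^\nu A_0=R'^\nu Q_{j+\nu}R^\nu A_0=0$, and $R'^\nu A_0=A_0$.
The case of $A_1$ is symmetric.

c) If $j>-l$, then $j+\nu-1\notin I$. So $R^{\nu-1}Q_jR'^{\nu-1}=0$ by a), and $R^{\nu-1}Q_jA_0=0$.
It remains to use $\sum_jQ_j=\id$. \hfill $\square$

{\bf Theorem 1}.
Part a) of the Main Theorem holds for $\lambda\neq0$.

{\sc Proof}.
We may assume that $\lambda=1$ and that $F$ is infinite.
If $\nu<N$, then $R^{N-1}R'^{N-1}=0$ by Lemma~2. Let $\nu=N$.
Choose $z\in S=F^I$ with pairwise distinct values, and let $f$ be its minimal polynomial.
By Lemmas~3 and~6b, $\delta_f(A_0)\subset S\cap A_0$. By Lemma~6b,c,
$$
R^{N-1}\delta_f=f'(z(-l))R^{N-1}\quad\mbox{on }A_0,
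$$
and $f'(z(-l))\neq0$, because the roots of $f$ are simple. Hence
$R^{N-1}A_0=R^{N-1}(S\cap A_0)$. On $S\cap A_0$, the operator $R$ is one nilpotent Jordan block of size~$k$.
Thus $R^{N-1}A_0$ is zero if $k<N$ and is one-dimensional if $k=N$.

Applying this to $\phi(R)$, we see that $R'^{N-1}A_1$ is zero if $l<N$ and is one-dimensional if $l=N$.
Since $k+l=N$, at least one of the two spaces is zero. Together with $R^NA_0=R'^NA_1=0$,
this proves the theorem. \hfill $\square$

\section{Main Theorem for weight zero}

In this section, $\lambda=0$. Let $O(m)$ be the algebra with the basis $u_0,\ldots,u_{m-1}$ and the product
$u_iu_j=\binom{i+j}{i}u_{i+j}$, where $u_k=0$ for $k\geq m$.
By Lemmas~1 and~2, $S\cong O(\nu)$ whenever $\nu<\infty$. In any case, $a^k=k!\,u_k$.
We define the operators $\delta_k$ for $z=a$.

{\bf Lemma 7}.
We have $\partial\delta_k=kR\delta_{k-1}R$ for all $k\geq1$.

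{\sc Proof}.
The case $k=1$ is clear, as $\delta_1=\id$. Since $a^k=R(ka^{k-1})$, the relations~\eqref{Comm} give
$\partial L_a=R^2$ and $\partial\rho_{a^k}=kR\rho_{a^{k-1}}R$. By induction,
\begin{align*}
\partial\delta_{k+1}
&=R^2\delta_k+kL_aR\delta_{k-1}R+kR\rho_{a^{k-1}}R\\
&=R(R\delta_k+kR\delta_{k-1}R)+kR(L_a\delta_{k-1}+\rho_{a^{k-1}})R
=(k+1)R\delta_kR.\quad\square
\end{align*}

{\bf Theorem 2}.
Let $A$ have degree~$N$, and let $\charr F=0$ or $\charr F>N$.
Then $R^{2N-2}$ has rank at most one and $R^{2N-1}=0$.

{\sc Proof}.
The elements $a^k=k!\,u_k$, $0\leq k\leq N$, are linearly dependent, so $\nu\leq N$.
If $\nu<N$, then $R^{2N-2}=0$ by Lemma~2. Let $\nu=N$, so that $a^N=0$.
Put $G=\delta_N$ and $S_j=\Span\{u_i\mid i\geq j\}$. By Lemma~3, $G(A)\subset S$.
Since $\delta_{N+1}=L_aG$, Lemma~7 for $k=N+1$ reads
\begin{equation}\label{Key}
(L_a-(N+1)R)\,GR=RL_aG.
\end{equation}

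We claim that $GR^j(A)\subset S_j$ for $0\leq j\leq N-1$.
Suppose that this is true for some $j\leq N-2$, and let $w=GR^{j+1}(x)=\sum_ic_iu_i$.
By~\eqref{Key},
$$
\sum_i(i-N)c_iu_{i+1}=(L_a-(N+1)R)(w)=RL_aGR^j(x)\in S_{j+2}.
$$
For $i\leq j$, both $u_{i+1}$ and the scalar $i-N$ are nonzero.
So $c_0=\ldots=c_j=0$, and the claim follows by induction.

By Lemma~7,
$$
N!\,R^{2N-2}=\partial^{N-1}G=\sum_{i=0}^{N-1}(-1)^i\binom{N-1}{i}R^iGR^{N-1-i}.
$$
By the claim, each summand maps $A$ into $S_{N-1}=Fu_{N-1}$. Finally, $R(u_{N-1})=0$. \hfill $\square$

The following truncation of the example from~\cite[Remark~1]{Spectrum} proves part c) of the Main Theorem.

{\bf Example 1}.
Let $\charr F=p>0$. Since $u_k^p=0$ for $k\geq1$, the algebra $O(m)$ has degree at most~$p$.
The map $u_k\mapsto u_{k+1}$ is an RB-operator of weight zero on it, nilpotent of index~$m$.
Hence $\rb_0(O(m))\geq m$.

\section{Rota---Baxter index of different algebras}

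\subsection{Matrix algebra}

We use two known operators, see~\cite{Extremal,OP,Spectrum,Unital}.

{\bf Example 2}.
The maps
$$
B_0(e_{ij})=\begin{cases}
\sum\limits_{r\geq0}e_{i+r,j+r+1}, & i\leq j,\\
-\sum\limits_{r\geq1}e_{i-r,j-r+1}, & i>j,
\end{cases}\qquad
B_1(e_{ij})=\begin{cases}
\sum\limits_{r\geq1}e_{i+r,j+r}, & i\geq j,\\
-\sum\limits_{r\geq0}e_{i-r,j-r}, & i<j,
\end{cases}
$$
are RB-operators of weights 0 and 1 on $M_n(\mathbb{Q})$. Their coefficients are integers, so the same is true over any field.
We have $B_0^{n-1}(e_{n1})=\pm e_{11}$ and $B_0^{n-1}(e_{11})=e_{1n}$.
On the main diagonal, $B_1$ is nilpotent of index~$n$, and $B_1^{n-1}(1)\neq0$.
On the $q$th superdiagonal, $B_1+\id$ is nilpotent of index $n-q$.

Together with Theorem~1, this gives $\rb_\lambda(M_n(F))=\rb_\lambda(t_n(F))=2n-1$ for $\lambda\neq0$ and any~$F$.
For $\lambda=0$ and $0<\charr F\leq n$, Theorem~2 does not apply, and we study $F^n$ as an $S$-module instead.
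For inequalities between the dimensions of a commutative algebra and of its faithful modules,
see~\cite{Bergman,Gulliksen}. A module is called cocyclic if its dual is cyclic, that is, if its socle is simple.

{\bf Lemma 8}.
Let $V$ be a faithful $O(m)$-module with $\dim V\leq m$. Then $V\cong O(m)$ or $V\cong O(m)^*$.

{\sc Proof}.
It suffices to show that $V$ is cyclic or cocyclic. We use induction on~$m$. Put $x=u_1$ and $p=\charr F$.
If $p=0$ or $m\leq p$, then $O(m)=F[x]/(x^m)$ and the statement is clear.
Let $m=pq+r>p$, where $0\leq r<p$. By Lucas' theorem, $x^p=0$ and $u_{pi}x^j=j!\,u_{pi+j}$ for $j<p$.
Also, $O'=\Span\{u_{pi}\}$ is isomorphic to $O(q)$ if $r=0$ and to $O(q+1)$ if $r>0$. Put $b=u_{pq}$.

Let $d_j=\dim x^jV/x^{j+1}V$. Then $d_0\geq\ldots\geq d_{p-1}$ and $\sum d_j\leq pq+r$.
The annihilator of $Z=x^{p-1}V$ in $O'$ is $Fb$, so $Z$ is a faithful $O(q)$-module of dimension $d_{p-1}\leq q$.
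By induction, $d_{p-1}=q$ and $Z$ is cyclic or cocyclic.
Replacing $V$ by $V^*$ if necessary, we assume that $Z$ is cyclic.
If $r=0$, then $V/xV\cong Z$, and $V$ is cyclic.

Let $r>0$ and $c=p-r$. The bound on $\sum d_j$ gives $d_r=\ldots=d_{p-1}=q$ and $d_{r-1}\leq q+1$.
Moreover, if $d_{r-1}=q+1$, then $d_0=\ldots=d_{r-1}$.
The space $\bar V=x^{r-1}V$ is a faithful module over $\bar O=O(m)/\ann(x^{r-1})$.
A basis of $\bar O$ consists of $b$ and the $u_{pi}x^j$ with $i<q$, $j\leq c$, and $bx=0$ in~$\bar O$.
Choose $w\in\bar V$ such that $x^cw$ generates~$Z$.
The vectors $u_{pi}x^jw$ with $i<q$, $j\leq c$ are linearly independent,
and those with $j\geq1$ span $x\bar V$, which has dimension~$qc$. Let $C$ be the span of all these vectors.

{\sc Case 1}: $bw\notin C$. Then $d_{r-1}=q+1$ and $\bar V=\bar Ow$.
So $V/xV\cong\bar V/x\bar V$ is cyclic, and $V$ is cyclic.

{\sc Case 2}: $bw=\sum\gamma_{ij}u_{pi}x^jw\in C$. Multiplying by $x^c$, we get $\gamma_{i0}=0$.
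So a nonzero element of~$\bar O$ of the form $b-xs$ annihilates $C=\bar Ow$.
Hence $C\neq\bar V$ and $d_0=d_{r-1}=q+1$. Therefore $Y=\ker x$ has dimension $q+1$ and lies in~$\bar V$.
Since $x\bar V=xC$, we have $\bar V=C+Y$. Thus $bY=(b-xs)Y\neq0$.
As $Y\supset Z$, the module $Y$ is faithful over $O'\cong O(q+1)$.
By induction, $Y$ is cocyclic or $Y\cong O(q+1)$. In the latter case, the maximal ideal of $O(q+1)$
corresponds to~$Z$ and so is principal; then $Y$ is again cocyclic.
The socle of $V$ is the socle of~$Y$, so $V$ is cocyclic. \hfill $\square$

In characteristic zero, the fact that $R$ raises the filtration by diagonals when $R(1)$ is a regular nilpotent matrix
was used in~\cite{Unital}. The next proof adapts this idea to direct sums and to any characteristic.

{\bf Lemma 9}.
Let $R$ be an RB-operator of weight zero on $A=\bigoplus_i\End(V_i)$, $\dim A<\infty$.
Put $n=\nu$ and $b=u_{n-1}$. Suppose that $V_i\cong O(n)^*$ as an $S$-module whenever $bV_i\neq0$. Then $R^{2n-1}=0$.

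{\sc Proof}.
Put $E(t)=\sum_kt^ku_k$, so that $E(t)^{-1}=E(-t)$. By~\eqref{Comm}, $\partial L_{E(t)}=tRL_{E(t)}R$,
and the same holds for $\rho_{E(t)}$. Hence
\begin{equation}\label{Moebius}
L_{E(t)}RL_{E(-t)}=\rho_{E(t)}R\rho_{E(-t)}=R(1-tR)^{-1}.
\end{equation}
The coefficient of $t^{2n-2}$ gives $R^{2n-1}(x)=\pm\,bR(bx)$.
It also follows from~\eqref{Moebius} that $R$ commutes with the conjugation $L_{E(t)}\rho_{E(-t)}$.

Let $H$ be the sum of those $\End(V_i)$ for which $bV_i\neq0$, and let $P\colon H\to H$ be $R$ followed by the projection onto~$H$.
Then $P$ is an RB-operator that commutes with conjugation by $E(t)$, and $bR(bx)=bP(bx)$.

The module $O(n)^*$ is the space of polynomials of degree less than~$n$, on which $E(t)$ acts by translation.
Viewed as the space of binary forms of degree $n-1$, it is an $\mathrm{SL}_2$-module,
and the $E(t)$ represent the upper unitriangular subgroup~$U$.
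In the monomial basis, $b=e_{1n}$, and $e_{ij}$ has weight $2(j-i)$.
So $P$ is a $U$-fixed vector of the $\mathrm{SL}_2$-module $\End(H)$, and so are its weight components.
A nonzero $U$-fixed vector $w$ of weight~$d$ has $d\geq0$. Indeed, $gw$ depends only on the first column of~$g$,
so it is a regular function on the punctured plane, hence a polynomial, and it is homogeneous of degree~$d$.

Thus $P$ preserves the upper-triangular subalgebra $B\subset H$ and its radical~$J$.
By Lemma~4 applied to $B/J$, we have $P(B)\subset J$.
Since $bx\in B$ and $bJ=0$, we get $bP(bx)=0$. \hfill $\square$

{\bf Theorem 3}.
For every field $F$ and every $\lambda\in F$, we have $\rb_\lambda(M_n(F))=2n-1$.

{\sc Proof}.
It remains to consider $\lambda=0$. The lower bound is given by $B_0$.
If $\nu<n$, then $R^{2n-2}=0$ by Lemma~2. If $\nu\geq n$, then Lemma~8 shows that $\nu=n$
and that $F^n$ is isomorphic to $O(n)$ or to $O(n)^*$.
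After conjugating $R$ by the transpose if necessary, we apply Lemma~9. \hfill $\square$

\subsection{Semisimple algebras}

Let $A=\bigoplus_{i=1}^hM_{n_i}(F)=\bigoplus_{i=1}^h\End(V_i)$ and $N=\sum n_i$.
A {\it balanced packing} is a nonempty collection of blocks of positive integer sizes, any two of which differ by at most one,
distributed over $h$ boxes so that the total size in the $i$th box is at most~$n_i$.
Its value is the total size minus the number of blocks. Let $\omega$ be the largest value, that is,
$$
\omega=\max_{s\geq1}\,\sum_{i=1}^h\max\{(s-1)\alpha+s\beta\mid \alpha,\beta\in\mathbb{Z}_{\geq0},\ s\alpha+(s+1)\beta\leq n_i\}.
$$

{\bf Theorem 4}.
a) Let $n=\max n_i$, and let $\charr F=0$ or $\charr F>n$. Then $\rb_0(A)=2n-1$.

b) For every field $F$ and every $\lambda\neq0$, we have $\rb_\lambda(A)=N+\omega$.

{\sc Proof}.
a) For the lower bound, extend $B_0$ by zero from a largest summand.
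Conversely, $a$ is nilpotent, so $n!\,u_n=a^n=0$ and $\nu\leq n$. If $\nu<n$, apply Lemma~2.
Let $\nu=n$. If $a^{n-1}V_i\neq0$, then $V_i\cong F[a]/(a^n)\cong O(n)^*$, so Lemma~9 applies.

b) Let $\lambda=1$.

\underline{Lower bound}.
Take a packing of value $\omega$ with $q$ blocks and total size $L=q+\omega$.
The subalgebra $B=\Span\{e_{ij}\mid i\equiv j\bmod q\}$ of $M_L(F)$ is a sum of matrix algebras
whose orders are the sizes of the blocks. It is $B_1$-invariant.
By Example~2, the minimal polynomial of $B_1$ on~$B$ is divisible by $(X+1)^\omega$,
and the minimal polynomial of the unit is $X^L$.

An RB-operator of weight~1 on a unital algebra $B$ extends to $F\varepsilon\oplus B$, $\varepsilon^2=\varepsilon$,
by $\varepsilon\mapsto1_B$, as is seen directly from~\eqref{RB}.
This changes the minimal polynomial $X^L$ of the unit to $X^{L+1}$.
After $N-L$ such steps, we get an RB-operator on $B\oplus F^{N-L}$ whose minimal polynomial is divisible by $X^N(X+1)^\omega$.
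The packing realizes $B\oplus F^{N-L}$ as a block-diagonal subalgebra of~$A$.
Extend the operator by $0$ below the diagonal blocks and by $-\id$ above them.
The result is a triangular-splitting RB-operator on~$A$~\cite[Lemma~5]{Spectrum}.

\underline{Upper bound}.
We use the idempotents $e_j$, $j\in I$, and the spaces $A_0,A_1$ from~\S3.
Now let $X^k(X+1)^l$ denote the minimal polynomial of $R$ on~$A$. By Lemma~2, $k,l\leq\nu\leq N$, so we may assume $k,l\geq1$.
Put $V=\bigoplus V_i$ and $d_j=\dim e_jV$. Then $d_j\geq1$ for $j\in I$, and $\sum_{j\in I}(d_j-1)=N-\nu$.

As in~\cite{Extremal}, consider the operator $T=RR'^{-1}$ on~$A_0$. It is nilpotent of index~$k$,
and it maps $e_iA_0e_j$ to $e_{i+1}A_0e_{j+1}$ by Lemma~6. It is also multiplicative.
Indeed, let $x=R'(\tilde x)$ and $y=R'(\tilde y)$ with $\tilde x,\tilde y\in A_0$, and put
$w=R(\tilde x)\tilde y+\tilde xR(\tilde y)+\tilde x\tilde y$.
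Then $R(w)=T(x)T(y)$ and $R'(w)=xy$, so $R(xy)=R'(T(x)T(y))$.
Iterating, we get $xy\in A_0$, and then $T(xy)=T(x)T(y)$.

Choose $x\in e_iA_0e_j$ with $T^{k-1}(x)\neq0$. In the same way, using $\phi(R)$, choose a chain of $l$ nonzero elements of~$A_1$.
Suppose first that both chains lie in $\bigoplus_j e_jAe_j$. Each chain meets a given $e_jAe_j$ at most once,
and $d_j\geq2$ if both meet it. So $k+l\leq\sum d_j=N$.

Otherwise, up to $\phi$ and transpose, $q=j-i>0$. After shifting the numbering of the idempotents, we have
$0\neq x_r=T^{r-1}(x)\in e_rAe_{r+q}$ for $1\leq r\leq k$.
For $s\leq\lceil r/q\rceil$, put $x_{r,s}=x_{r-(s-1)q}\cdots x_{r-q}x_r$. Then $T(x_{r,s})=x_{r+1,s}$ for $r<k$.
Let $g$ be the largest $r$ with $q<r\leq k$ and $d_r=1$. If there is no such~$r$, put $g=\min\{q,k\}$.
Since $d_r\geq2$ for $g<r\leq k$, we have $k-g\leq N-\nu$.

We claim that $x_{r,s}\neq0$ whenever $r\leq g$. As $T^{g-r}(x_{r,s})=x_{g,s}$, it suffices to take $r=g$.
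We use induction on $s$; the case $s=1$ is clear. Let $x_{g,s}\neq0$ and $s+1\leq\lceil g/q\rceil$.
Then $d_g=1$, and $x_{g-q,s}\neq0$. The image of $x_g$ is the line $e_gV$, and $x_{g-q,s}\in Ae_g$ does not vanish on it.
So $x_{g,s+1}=x_{g-q,s}x_g\neq0$.

For $1\leq c\leq\min\{q,g\}$, let $s_c$ be the number of $r\in\{1,\ldots,g\}$ with $r\equiv c\bmod q$.
By the claim, $x_cx_{c+q}\cdots x_{c+(s_c-1)q}$ is nonzero on some~$V_i$.
Hence $e_rV_i\neq0$ for the $s_c+1$ indices $r=c,c+q,\ldots,c+s_cq$. We put a block of size $s_c+1$ into the $i$th box.
Different $c$ use disjoint sets of indices, so this is a balanced packing of value $\sum s_c=g$.
Thus $g\leq\omega$, and $k+l\leq(\omega+N-\nu)+\nu=N+\omega$. \hfill $\square$

{\bf Corollary 1}.
For $\lambda\neq0$, the sum of $h$ copies of $M_n(F)$ has index $h(2n-1)$.
In particular, $\rb_\lambda(M_2(F)\oplus M_2(F))=6$, whereas Conjecture~2b of~\cite{Spectrum} predicts~5.

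\subsection{Upper-triangular matrices}

Let $\charr F=0$, $\lambda=0$, $V=F^n$, and let $A=t_n(F)$ be the stabilizer of the flag $V_1\subset\ldots\subset V_n=V$.
The matrix $a$ is nilpotent, so $aV_k\subset V_{k-1}$. Let $m$ be its nilpotency index.
Write $L=L_a$, $\rho=\rho_a$, and $D=L-\rho$. Since $\partial L=\partial\rho=R^2$, the operator $D$ commutes with~$R$.
Also, $[L,R^k]=[\rho,R^k]=kR^{k+1}$, whence
\begin{equation}\label{Rn}
R^n=\sum_{i=0}^{n-1}\frac{(-1)^i}{i!\,(n-1-i)!}\,M^{n-1-i}RM^i\qquad\mbox{for both }M=L\mbox{ and }M=\rho.
\end{equation}

In Lemmas~10 and~11, we assume that $m<n$ and put $\mu=n-1-m$.
Only the terms with $\mu<i<m$ in~\eqref{Rn} can be nonzero, so we also assume that $m>\mu+1$.
Choose an $a$-invariant decomposition $V=W\oplus U$, where $W$ has a basis $v_1,\ldots,v_m$ with $av_j=v_{j-1}$, $v_0=0$.
Then $\dim U=\mu+1$ and $a^{\mu+1}U=0$. Let $\xi_1,\ldots,\xi_m$ be the dual functionals that vanish on~$U$,
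so that $\xi_ia=\xi_{i+1}$, $\xi_{m+1}=0$. For a matrix~$y$, put
$$
g_y(s,t)=\sum_{i,j=1}^m\xi_i(yv_j)\frac{s^{i-1}t^{m-j}}{(i-1)!\,(m-j)!}.
$$
The operators $L$ and $\rho$ act on $g_y$ as $\partial/\partial s$ and $\partial/\partial t$.

{\bf Lemma 10}.
If $y\in A$, $0\leq j\leq\mu$, and $D^{n-1-2j}(y)=0$, then $\deg g_y\leq n-2-j$.

{\sc Proof}.
Put $\alpha_i=\min\{k\mid v_i\in V_k\}$ and $\beta_i=\min\{k\mid\xi_i(V_k)\neq0\}$.
Both sequences are strictly increasing. If $\alpha_i=\beta_h=k$, then $V_k=V_{k-1}+Fv_i$,
so $\xi_h(v_i)\neq0$ and $h=i$. Call $i$ {\it bad} if $\alpha_i\neq\beta_i$.
For a bad~$i$, we have $\alpha_i\notin\{\beta_1,\ldots,\beta_m\}$. So there are at most $n-m=\mu+1$ bad indices.

Suppose that $\deg g_y=m-1+d>n-2-j$, that is, $d>\mu-j\geq0$.
The monomials of the leading form of $g_y$ correspond to the indices $i$ with $\xi_{i+d}(yv_i)\neq0$.
For such~$i$, we have $\beta_{i+d}\leq\alpha_i$, so all of $i,i+1,\ldots,i+d$ are bad.
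Hence the leading form has at most $\mu+1-d$ monomials.

On the other hand, it is annihilated by $(\partial/\partial s-\partial/\partial t)^{n-1-2j}$,
so it is divisible by $(s+t)^e$, where $e=d+2j-\mu$.
In characteristic zero, a nonzero form divisible by $(s+t)^e$ has at least $e+1$ monomials (by the Vandermonde determinant).
Thus $d+2j-\mu+1\leq\mu+1-d$, that is, $d\leq\mu-j$, a contradiction. \hfill $\square$

{\bf Lemma 11}.
Let $x=v\otimes\varphi$, where $0\neq v\in V_k$, $0\neq\varphi\in V^*$, and $\varphi(V_{k-1})=0$.
There is $M\in\{L,\rho\}$ such that, for every $i$ with $\mu<i<m$,
$$
M^i(x)=\sum_{j=0}^{\mu}D^{i-j}(y_j)\quad\mbox{for some }y_j\in A\mbox{ with }D^{n-1-2j}(y_j)=0.
$$

{\sc Proof}.
Let $o_1$ and $o_2$ be the least numbers with $a^{o_1}v=0$ and $\varphi a^{o_2}=0$.
Then $o_1\leq k$ and $o_2\leq n-k+1$. If both were equalities, all superdiagonal entries of $a$ would be nonzero, and $m=n$.
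So $o_1+o_2\leq n$. Reflection in the antidiagonal interchanges the two inequalities and the operators $L,\rho$.
Hence we may assume that $o_2\leq n-k$, and we take $M=\rho$.

We first show that $\rho^i(x)\in D^{i-\mu}(A)$. Let $\psi=\varphi a^i\neq0$.
As $i>\mu$, the functional $\psi$ is a combination of $\xi_1,\ldots,\xi_m$. Since $\psi a^{n-k-i}=0$, we have
$\psi=\xi a^{e}$ for some $\xi\in V^*$, where $e=m-(n-k-i)=(k-1)+(i-\mu)$.
In $M_n(F)$, we have $L^k(v\otimes\xi)=0$, and therefore
$$
\rho^i(x)=(L-D)^{e}(v\otimes\xi)=D^{i-\mu}f(L,\rho)(v\otimes\xi)
$$
for a form $f$ of degree $k-1$. Each $a^rv\otimes\xi a^{k-1-r}$ lies in~$A$,
because $a^rv\in V_{k-r}$ and $\xi a^{k-1-r}$ vanishes on $V_{k-1-r}$. This proves the inclusion.

The element $x$ generates the graded module $F[L,\rho]/(L^{o_1},\rho^{o_2})\subset A$.
By the Clebsch---Gordan formula, this module is a direct sum of Jordan blocks of~$D$,
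with generators of degrees $j=0,\ldots,\min\{o_1,o_2\}-1$ and of sizes $o_1+o_2-1-2j\leq n-1-2j$.
Write $\rho^i(x)=\sum_{j<\mu}D^{i-j}(y_j)+z$, where $y_j$ is a multiple of the $j$th generator (zero if there is none)
and $z$ is the contribution of the blocks with $j\geq\mu$.
For these blocks, $n-1-2j\leq m-j$, so $D^{m-i}(z)=0$.
By the inclusion above, $z=D^{i-\mu}(y_\mu)$ for some $y_\mu\in A$.
Then $D^{m-\mu}(y_\mu)=0$, and $m-\mu=n-1-2\mu$. \hfill $\square$

{\bf Theorem 5}.
If $\charr F=0$, then $\rb_0(t_n(F))=n$.

{\sc Proof}.
The restriction of $B_0$ gives $\rb_0(t_n(F))\geq n$. Let us show that $R^n=0$ for every~$R$.

{\sc Case 1}: $m=n$. Let $J$ be the radical of~$A$, and put $J^0=A$. All superdiagonal entries of $a$ are nonzero,
so $D$ maps $J^k/J^{k+1}$ onto $J^{k+1}/J^{k+2}$. Hence $J^k=D^k(A)$, and these ideals are $R$-invariant.
By Lemma~4, $R(A)\subset J$. So $R(J^k)=D^kR(A)\subset J^{k+1}$ and $R^n=0$.

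{\sc Case 2}: $m<n$. If $m\leq\mu+1$, then all terms of~\eqref{Rn} vanish. Let $m>\mu+1$.
The algebra $A$ is spanned by the elements $x$ from Lemma~11. Fix one of them and put $y=R^n(x)$.
In every nonzero term of~\eqref{Rn}, we have $n-1-i>\mu$.
Taking $M=L$ gives $yV\subset W$, and taking $M=\rho$ gives $yU=0$. So it suffices to show that $g_y=0$.

Take $M$ from Lemma~11, and let $\mu<i<m$. Since $R$ commutes with~$D$, we have
$RM^i(x)=\sum_jD^{i-j}R(y_j)$ and $D^{n-1-2j}R(y_j)=0$.
By Lemma~10, the polynomial attached to $RM^i(x)$ has degree at most $n-2-i$.
Hence it is annihilated by $M^{n-1-i}$, and $g_y=0$ by~\eqref{Rn}. \hfill $\square$

The conjectures of~\cite{Spectrum} concern characteristic zero. We leave the following open.

{\bf Question}.
Do Theorem~4a and Theorem~5 hold over every field?

\end{document}
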